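\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{mathtools,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2em,itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pj}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
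\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\title[Square-Zero Classes and Splitting Rigidity]{Square-Zero Classes and Splitting Rigidity under Nonnegative Orthogonal Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X^n$ be a K\"ahler manifold with nonnegative orthogonal Ricci curvature.
For compact $X$, we show that every nonzero real $(1,1)$-class of square zero is represented by a parallel form of rank one.
Hence the homotopy type of $X$ decides whether its universal cover splits off a Riemann surface.
We also find all pairs of pseudoeffective classes with vanishing intersection number. Besides the split case there is one exceptional case, which occurs exactly in dimensions $n\geq4$.
For complete noncompact $X$, we show that a single compact divisor forces a splitting.
These results strengthen a theorem of X.~Wang on disjoint divisors.
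\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}
\subsection{Background and main results}
Let $(X^n,g,\omega)$ be a connected K\"ahler manifold, $n\geq2$. Its \emph{orthogonal Ricci curvature} in a unit direction $v\in T^{1,0}X$ is
\[
\Ric^\perp(v)=\Ric(v,\bar v)-R(v,\bar v,v,\bar v).
\]
Comparison and vanishing theorems for this curvature are due to Ni and Zheng \cite{NZ}. Ni, Wang, and Zheng \cite{NWZ} showed that a compact manifold with $\Ric^\perp>0$ has no pair of disjoint divisors. We study the rigidity that appears when $\Ric^\perp\geq0$.

Let $X$ be complete and let $\cV\subset T^{1,0}X$ be a parallel hyperplane distribution. By de Rham's theorem there is a holomorphic isometry
\begin{equation}\label{split}
(\widetilde X,\widetilde g)\simeq(\Sigma,g_\Sigma)\times(N,g_N),
\qquad \dim_\C\Sigma=1,\qquad \widetilde\cV=T^{1,0}N.
\end{equation}
The K\"ahler form of $\Sigma$ descends to a parallel form $\theta_\cV$ on $X$, with $\theta_\cV^2=0$. Up to constant factors, every parallel real $(1,1)$-form of rank one arises in this way. The leaves of $\cV$ are totally geodesic and have flat normal bundle.

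Our starting point is the following recent theorem.

\begin{known}[{Wang \cite[Theorem~1.1]{Wang}}]\label{thmA}
Let $X$ be compact with $\Ric^\perp\geq0$. If two nonzero effective divisors have disjoint supports, then their components are leaves of a parallel hyperplane distribution.
\end{known}

Wang used it to complete a structure theorem of Zhang and Zhang.

\begin{known}[{\cite[Theorem~4.13]{ZZ}, \cite[Theorem~1.3(i)]{Wang}}]\label{thmB}
Let $X$ be compact with $\Ric^\perp\geq0$. Then $X$ is holomorphically isometric to $(\widetilde Y\times F)/\pi_1(Y)$. Here $F$ is a compact rationally connected K\"ahler manifold, on which $\pi_1(Y)$ acts by holomorphic isometries, and $Y$ is a compact flat K\"ahler manifold or a compact curve of positive genus. Either of $F$ and $Y$ may be a point.
\end{known}

The hypothesis of Theorem~\ref{thmA} is not necessary for splitting, since a flat torus may contain no divisor \cite[Example~2.4]{Wang}. Our first result gives a necessary and sufficient condition. It involves only the cup product: the class need not be effective, nef, or rational.

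\begin{theorem}\label{main}
Let $(X^n,g)$ be a compact K\"ahler manifold with $\Ric^\perp\geq0$, and let $0\neq\alpha\in H^{1,1}(X,\R)$. The following are equivalent:
\begin{enumerate}
\item $\alpha^2=0$ in $H^4(X,\R)$;
\item $\alpha$ is a real multiple of $[\theta_\cV]$ for a parallel hyperplane distribution $\cV$.
\end{enumerate}
The map $\cV\mapsto\R[\theta_\cV]$ is a bijection from the parallel hyperplane distributions onto the lines spanned by such classes.
\end{theorem}

\begin{corollary}\label{topology}
Let $(X^n,g)$ be a compact K\"ahler manifold with $\Ric^\perp\geq0$. Its universal cover splits off a Riemann surface holomorphically and isometrically if and only if $\pi_1(X)$ is infinite or $H^2(X,\R)$ contains a nonzero class of square zero.
If $X$ is simply connected, the number of $\Pj^1$-factors in its de Rham decomposition equals the number of lines in $H^2(X,\R)$ spanned by classes of square zero.
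\end{corollary}

For $n=2$, the condition $\Ric^\perp\geq0$ means nonnegative orthogonal bisectional curvature, and every harmonic $(1,1)$-form is parallel \cite{BG,GZ}. This fails in higher dimensions (see Example~\ref{blowup}). The proof of Theorem~\ref{thmA} builds a smooth semipositive form from the two divisors, and no such form is available in Theorem~\ref{main}. We use rational curves instead to produce a holomorphic product structure. Theorems~\ref{thmA} and~\ref{thmB} then give the metric statement.

Next we replace divisors by closed positive $(1,1)$-currents. A class containing such a current is called \emph{pseudoeffective}. Put $\cI(\alpha,\beta)=\int_X\alpha\wedge\beta\wedge\omega^{n-2}$.

\begin{theorem}\label{psef}
Let $(X^n,g)$ be a compact K\"ahler manifold with $\Ric^\perp\geq0$, and let $\alpha,\beta$ be nonzero pseudoeffective classes. Then $\cI(\alpha,\beta)\geq0$. Equality holds if and only if $\beta$ is a positive multiple of $\alpha$ and one of the following holds for some $c>0$:
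\begin{enumerate}
\item $\alpha=c[\theta_\cV]$ for a parallel hyperplane distribution $\cV$;
\item $\alpha=c[D]$, where $D$ is a smooth totally geodesic prime divisor that is not nef, and $\Ric^\perp$ vanishes on the normal vectors of $D$.
\end{enumerate}
In case \textup{(i)}, every closed positive current in $\alpha$ lifts to the pullback of a measure on $\Sigma$. In case \textup{(ii)}, the class $\alpha$ contains only one closed positive current. Examples of case \textup{(ii)} exist if and only if $n\geq4$.
\end{theorem}

\begin{corollary}\label{currents}
Let $(X^n,g)$ be a compact K\"ahler manifold with $\Ric^\perp\geq0$. Then $X$ carries a parallel hyperplane distribution as soon as it has one of the following:
\begin{enumerate}
\item two nonzero closed positive $(1,1)$-currents with disjoint supports;
\item one smooth divisor whose normal bundle has zero real first Chern class.
\end{enumerate}
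The supports of the currents, respectively the divisor, are unions of leaves.
\end{corollary}

Finally we drop the compactness of $X$. The second divisor then becomes unnecessary.

\begin{theorem}\label{noncompact}
Let $(X^n,g)$ be a complete noncompact K\"ahler manifold with $\Ric^\perp\geq0$ that contains a compact prime divisor. Then $X$ carries a unique parallel hyperplane distribution having every compact prime divisor as a leaf. In particular \eqref{split} holds, and every compact prime divisor is smooth and totally geodesic, with flat normal bundle.
\end{theorem}

So two disjoint divisors split the universal cover of any complete manifold with $\Ric^\perp\geq0$, provided one of them is compact. This proviso cannot be removed: $\C^n$ contains disjoint hyperplanes and has complete K\"ahler metrics of positive curvature \cite{Kl}. Theorem~\ref{noncompact} is a complex analogue of Kasue's theorem on noncompact manifolds with compact mean-convex boundary \cite{Ka}. For splitting theorems under nonnegative Ricci or bisectional curvature, see \cite{CG,NT}.

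\subsection{Further applications}
Touzet conjectured that a regular foliation on a rationally connected manifold is induced by a smooth fibration. Druel proved this for weak Fano manifolds \cite{Dr}. Theorem~\ref{main} gives the codimension-one case under our curvature condition.

\begin{corollary}\label{foliation}
Let $(X^n,g)$ be a rationally connected compact K\"ahler manifold with $\Ric^\perp\geq0$. Every regular holomorphic foliation of codimension one on $X$ consists of the slices $\{z\}\times N$ of a holomorphic isometric splitting $X\simeq\Pj^1\times N$.
\end{corollary}

\subsection{Organization of the paper}
Section~\ref{sec2} proves an algebraic criterion for products (Proposition~\ref{product}) and deduces Theorem~\ref{main}. Section~\ref{sec3} treats pseudoeffective classes and constructs the exceptional examples. Section~\ref{sec4} proves Theorem~\ref{noncompact}, without using Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{sec5} contains the application to foliations.

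\section{Square-Zero Classes and Splitting Rigidity}\label{sec2}

\subsection{Degrees of rational curves}
We begin with the nonnegative version of the pseudo-index estimate of \cite{NWZ}.

\begin{lemma}\label{degree}
If $F$ is a compact K\"ahler manifold with $\Ric^\perp\geq0$, then $-K_F\cdot C\geq2$ for every rational curve $C\subset F$.
\end{lemma}

\begin{proof}
Let $u\colon\Pj^1\to C$ be the normalization, and let $L\subset u^*T_F$ be the saturation of $du(T_{\Pj^1})$. Then $\deg L\geq2$. Curvature decreases in holomorphic subbundles. So wherever $v=du(\xi)\neq0$,
\[
\Theta_L(\xi,\bar\xi)\leq |v|^{-2}R(v,\bar v,v,\bar v)\leq\Ric(v,\bar v).
\]
Integration gives $\deg L\leq-K_F\cdot C$.
\end{proof}

\subsection{A criterion for products}
A rationally connected compact K\"ahler manifold is projective and simply connected, and has no holomorphic forms of positive degree. Its group $H^2(\cdot,\R)$ is therefore the space of numerical classes of $\R$-divisors. We use two further facts about such manifolds.
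\begin{itemize}
\item The classes of rational curves span the space of numerical classes of curves \cite{TZ}.
\item A vector bundle whose pullback by every morphism from $\Pj^1$ is trivial is itself trivial \cite{BdS}.
\end{itemize}

\begin{proposition}\label{product}
Let $F$ be a rationally connected projective manifold in which every rational curve satisfies $-K_F\cdot C\geq2$. If $0\neq\alpha\in H^2(F,\R)$ and $\alpha^2=0$, then $F\simeq\Pj^1\times V$ and $\alpha$ is pulled back from $\Pj^1$.
\end{proposition}

A related result is due to Casagrande \cite[Theorem~1.2]{Ca}: a Fano manifold of pseudo-index at least two that contains disjoint prime divisors has a smooth $\Pj^1$-fibration. We do not assume that $F$ is Fano. The ruled surface argument below is standard in the theory of unsplit families \cite[Section~II.4]{Ko}.

\begin{proof}
We may assume $m=\dim F\geq2$. Fix an ample class $A$. By the Hodge index theorem, $\alpha\cdot B^{m-1}\neq0$ for every ample real class $B$. The ample cone is connected, so after changing the sign of $\alpha$ we have
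\begin{equation}\label{sign}
\alpha\cdot B^{m-1}\geq0\qquad\text{for every nef class }B.
\end{equation}
Some rational curve has nonzero $\alpha$-degree. Let $\epsilon\in\{\pm1\}$ be any sign for which there is a rational curve with $\epsilon\alpha\cdot C>0$. Among all such curves choose $C$ of least $A$-degree.

\medskip
\noindent\textbf{Step 1: $C$ is a fiber of a $\Pj^1$-bundle.}
We use the following facts from \cite[Sections~II.1--II.2]{Ko}. Let $V$ be an irreducible component, containing $C$, of the normalized space of rational curves on $F$. Then
\[
\dim V\geq-K_F\cdot C+m-3\geq m-1.
\]
There is a smooth $\Pj^1$-fibration $\pi\colon U\to V$ with an evaluation map $e\colon U\to F$, which maps $\pi^{-1}(v)$ birationally onto the curve $C_v$. The map $v\mapsto C_v$ to the Chow variety has finite fibers and is generically injective. Finally, $V$ is projective unless the curves $C_v$ degenerate to a reducible or nonreduced cycle with rational components.

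Such a cycle would have a component of positive $\epsilon\alpha$-degree and of smaller $A$-degree than $C$. So $V$ is projective.

\smallskip
\emph{Claim. If $\Gamma\subset U$ is an irreducible curve and $e(\Gamma)$ is a point or one of the curves $C_v$, then $\Gamma$ is a fiber of $\pi$.}

\smallskip
Suppose not, and let $\Gamma'$ be the normalization of $\Gamma$. The ruled surface $S=U\times_V\Gamma'$ has a section $\sigma$ lying over $\Gamma$. The image of the induced map $h\colon S\to F$ contains infinitely many distinct curves, so $(h^*A)^2>0$. Put $\lambda=(\alpha\cdot C)/(A\cdot C)\neq0$. The class $h^*(\alpha-\lambda A)$ has degree zero on $\sigma$ and on a fiber, hence vanishes. Thus $0=(h^*\alpha)^2=\lambda^2(h^*A)^2>0$, which is absurd. This proves the claim.

No fiber of $\pi$ is contracted by $e$, so the claim shows that $e$ is finite. Since $\dim U\geq m$, it is also surjective. As $F$ is normal, the going-down theorem shows that every component of $e^{-1}(C_v)$ is a curve mapping onto $C_v$. By the claim, each component is a fiber $\pi^{-1}(v')$ with $C_{v'}=C_v$. For general $v$ this forces $v'=v$, so $e^{-1}(C_v)=\pi^{-1}(v)$. Since $\pi^{-1}(v)\to C_v$ is birational, $e$ has degree one. By Zariski's main theorem, $e$ is an isomorphism.

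We have obtained a smooth $\Pj^1$-fibration $\pi\colon F\to V$. Its base is smooth and rationally connected.

\medskip
\noindent\textbf{Step 2: Identify $\alpha$.}
Let $\tau=c_1(T_{F/V})$. By the Leray--Hirsch theorem, $\alpha=c\tau+\pi^*\gamma$ with $2c=\alpha\cdot C\neq0$. Pull the fibration back to the normalization of an irreducible curve $\Gamma\subset V$. On this ruled surface $\tau^2=0$, so $0=\alpha^2=4c\,\gamma\cdot\Gamma$. Hence $\gamma=0$ and $\alpha=c\tau$.

Apply \eqref{sign} to the pullback of an ample class on $V$. It gives $c>0$, that is, $\epsilon=1$. Since $\epsilon$ was any sign that occurs, $\alpha$ and $\tau$ are nonnegative on every rational curve in $F$.

\medskip
\noindent\textbf{Step 3: The bundle is trivial.}
The pullback of $\pi$ by a nonconstant map $\Pj^1\to V$ is a Hirzebruch surface $\mathbb F_k$. Its minimal section has $\tau$-degree $-k$ and maps onto a rational curve in $F$. Hence $k=0$.

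The rank-three bundle $\pi_*T_{F/V}$ commutes with base change, so its pullback by every map from $\Pj^1$ is trivial. It is therefore trivial. Its sections define a morphism $\phi\colon F\to\Pj^2$ with $\phi^*\cO(1)=T_{F/V}$, which embeds each fiber of $\pi$ as a conic. Since $\tau^2=0$, the image of $\phi$ is a curve. So all these conics coincide, and $(\phi,\pi)\colon F\to\Pj^1\times V$ is an isomorphism. The class $\alpha=c\tau$ is pulled back by $\phi$.
\end{proof}

\subsection{Proof of the splitting theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Parallel forms are harmonic. Hence $[\theta_\cV]$ is a nonzero class of square zero, and the line it spans determines $\cV$. It remains to prove that (i) implies (ii).

Let $f\colon X\to Y$ be the fibration of Theorem~\ref{thmB}. Since $H^1(F,\R)=0$, the sequence
\[
0\to H^2(Y,\R)\xrightarrow{f^*}H^2(X,\R)\to H^2(F,\R)
\]
is exact. Since $X$ is K\"ahler, $f^*$ is injective in every degree.

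Suppose first that $\alpha|_F=0$. Then $\alpha=f^*\gamma$ with $0\neq\gamma\in H^{1,1}(Y,\R)$ and $\gamma^2=0$. As $Y$ is flat or a curve, the harmonic representative $\eta$ of $\gamma$ is parallel. The form $\eta^2$ is parallel and exact, hence zero. So $\eta$ has rank one, and $f^*\eta$ is a parallel form of rank one representing $\alpha$.

Now suppose that $\alpha|_F\neq0$, and put $m=\dim F$. Being a local product factor, $F$ has $\Ric^\perp\geq0$. By Lemma~\ref{degree} and Proposition~\ref{product}, $\alpha|_F$ is a multiple of the class of a fiber of a projection $F\to\Pj^1$. If $m\geq2$, apply Theorem~\ref{thmA} to two fibers. Since $F$ is compact and simply connected, they are slices $\{z\}\times N$ of an isometric product $F=\Pj^1\times N$. Thus $\alpha|_F=c[\theta_F]$, where $c\neq0$ and $\theta_F$ is a parallel semipositive form of rank one. The same is trivially true if $m=1$.

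The group $\pi_1(Y)$ acts on $F$ by isometries and fixes $\alpha|_F$. It therefore fixes the harmonic form $\theta_F$. So $\theta_F$ and $\omega_F$ induce parallel forms $\theta$ and $\omega'$ on $X$. Write $\alpha=c[\theta]+f^*\gamma$. Since $\theta^2=0$, integration along the fibers gives
\[
0=f_*\bigl(\alpha^2\cdot[\omega']^{m-1}\bigr)
=2c\Bigl(\int_F\theta_F\wedge\omega_F^{m-1}\Bigr)\gamma .
\]
Hence $\gamma=0$ and $\alpha=c[\theta]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{topology}]
In Theorem~\ref{thmB} we have $\pi_1(X)\simeq\pi_1(Y)$. If $\dim Y>0$, this group is infinite and $\widetilde X=\widetilde Y\times F$ splits off a Riemann surface. Otherwise $X=F$ is simply connected and $H^2(X,\R)=H^{1,1}(X,\R)$. Its de Rham decomposition has no flat factor, so its parallel line subbundles are exactly the tangent bundles of the one-dimensional factors. Each such factor is $\Pj^1$. Now apply Theorem~\ref{main}.
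\end{proof}

\section{Applications to Pseudoeffective Classes}\label{sec3}

\subsection{Intersections of currents and divisors}
Let $X$ be compact and let $D$ be a prime divisor with unit normal $\nu$ along $D_\reg$. The proof of \cite[Proposition~2.2]{Wang} gives
\begin{equation}\label{self}
\cI([D],[D])\geq\frac1{2\pi(n-1)}\int_{D_\reg}\bigl(\Ric^\perp(\nu)+|\II|^2\bigr)\,\omega^{n-1},
\end{equation}
with equality if $D$ is smooth. Indeed, take a resolution of $D$ on which the Gauss map extends. There $\cO(D)$ is the extended normal bundle twisted by an effective divisor, and the degree of the extended normal bundle is the right-hand side.

Call a $(2,2)$-class \emph{positive} if it contains a closed positive current. A positive class has nonnegative degree against $\omega^{n-2}$, and it vanishes if this degree is zero. The product of two distinct prime divisors is positive, and so is the square of a nef class. The next lemma is a known property of modified nef classes (compare \cite{Bou}).

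\begin{lemma}\label{wedge}
Let $T_0$ be a closed positive $(1,1)$-current whose generic Lelong number along every prime divisor is zero. Then $[T_0]\cdot\beta$ is positive for every pseudoeffective class $\beta$.
\end{lemma}

\begin{proof}
By Demailly's regularization theorem \cite[Theorem~1.1]{De92}, for each $\varepsilon>0$ the class $[T_0]+\varepsilon[\omega]$ contains a closed positive current $T_\varepsilon$ that is smooth outside a Lelong upper level set of $T_0$. This set is analytic of codimension at least two. So for a closed positive current $T'\in\beta$, the product $T_\varepsilon\wedge T'$ is a well-defined closed positive current in the product class \cite[Chapter~III, \S4]{De}. The masses are bounded, and we take a weak limit as $\varepsilon\to0$.
\end{proof}

The following lemma is local and will be used again in Section~\ref{sec4}.

\begin{lemma}\label{branches}
Let $D$ be a reduced divisor in a K\"ahler manifold, with $D_\reg$ totally geodesic. Then every local branch of $D$ is smooth and totally geodesic.
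\end{lemma}

\begin{proof}
Fix $p\in D$ and $\delta>0$ smaller than the injectivity radius on $B(p,\delta)$. For $x\in D_\reg\cap B(p,\delta/2)$, put
\[
M_x=\exp_x\{\xi\in T_xD:|\xi|<\delta\}.
\]
The singular set of $D$ has real dimension at most $2n-4$, while the unit sphere of $T_xD$ has dimension $2n-3$. Hence almost every radial geodesic of $M_x$ avoids the singular set, and so stays in $D_\reg$. By density, $M_x\subset D$.

A dense open subset of $M_x$ is then open in $D_\reg$. So $M_x$ is a totally geodesic complex hypersurface, and it is closed in $B(x,\delta)\supset B(p,\delta/2)$. Given a branch of $D$ at $p$, choose $x$ on it. By the identity theorem, the branch agrees with $M_x$ near $p$.
\end{proof}

\subsection{The equality case}

\begin{proof}[Proof of Theorem~\ref{psef}]
\textbf{Step 1: The inequality.}
Every closed positive current has a Siu decomposition \cite[Chapter~III, \S8]{De}
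\begin{equation}\label{siu}
T=T_0+\sum_i c_i[D_i],\qquad c_i>0,
\end{equation}
with $T_0$ as in Lemma~\ref{wedge} and the $D_i$ distinct prime divisors. Decompose currents in $\alpha$ and $\beta$ in this way and expand $\cI(\alpha,\beta)$. Each term is nonnegative, by Lemma~\ref{wedge}, by \eqref{self}, or because it is the intersection of distinct prime divisors.

If $\cI(\alpha,\beta)=0$, choose $t>0$ so that $\alpha-t\beta$ is primitive. Then $\cI(\alpha-t\beta,\alpha-t\beta)\geq0$. As in \cite{Wang}, the Hodge--Riemann relations give $\alpha=t\beta$. Conversely, $\cI(\alpha,\alpha)=0$ in case (i) because $\theta_\cV^2=0$, and in case (ii) by the equality in \eqref{self}. From now on assume $\cI(\alpha,\alpha)=0$.

\medskip
\noindent\textbf{Step 2: The case $\alpha^2=0$.}
Theorem~\ref{main} gives (i). Let $T\in\alpha$ be closed and positive. The positive measure $T\wedge\theta_\cV\wedge\omega^{n-2}$ has mass zero, so the trace of $T$ along $\cV$ vanishes. By positivity, $T=\mu\,\theta_\cV$ for a positive distribution $\mu$. On $\Sigma\times N$, the equation $dT=0$ says that $\mu$ is constant along $N$.

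\medskip
\noindent\textbf{Step 3: The case $\alpha^2\neq0$.}
Here $\alpha$ is not nef, since otherwise $\alpha^2$ would be a positive class of degree zero. Take any closed positive $T\in\alpha$. Each nonzero summand of \eqref{siu} is $\cI$-orthogonal to $\alpha$, so by Step~1 its class is a positive multiple of $\alpha$. If $T_0\neq0$, then $\alpha^2$ is positive by Lemma~\ref{wedge}. The same holds if two distinct prime divisors occur in currents of $\alpha$. Both would force $\alpha^2=0$. Hence $\alpha$ contains a single closed positive current, and it is $c[D]$ for a prime divisor $D$.

By \eqref{self}, $D_\reg$ is totally geodesic and $\Ric^\perp(\nu)=0$. By Lemma~\ref{branches}, the normalization $\widehat D\to X$ is an immersion, and its normal bundle has degree zero. The pullback of $\cO(D)$ to $\widehat D$ is this normal bundle twisted by the effective divisor $\Delta$ cut out by the other branches. So $0=\cI([D],[D])=\int_\Delta\omega^{n-2}$. Thus $\Delta=0$ and $D$ is smooth, which proves (ii).

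\medskip
\noindent\textbf{Step 4: Dimensions two and three.}
We show that $[D]^2=0$ if $n\leq3$, so that the case of Step~3 does not arise. This is clear for $n=2$.

Let $n=3$. The curvature form of the normal bundle of $D$ is $\Theta(v,\bar v)=R(v,\bar v,\nu,\bar\nu)$. It is closed and has trace $\Ric^\perp(\nu)=0$, so it is harmonic on $D$. Let $e_1,e_2$ be a unitary eigenframe, with eigenvalues $\kappa,-\kappa$. The inequalities $\Ric^\perp(e_1)\geq0$ and $\Ric^\perp(e_2)\geq0$ give $R_{1\bar12\bar2}\geq|\kappa|$. Since $D$ is totally geodesic, the Bochner formula for $(1,1)$-forms \cite{BG} reads
\[
0=\int_D\bigl(|\nabla\Theta|^2+c_0R_{1\bar12\bar2}\,\kappa^2\bigr)
\]
with a universal constant $c_0>0$. Hence $\Theta=0$, and therefore $[D]^2=0$.

Example~\ref{blowup} below realizes case (ii) for every $n\geq4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{currents}]
In case (i), the classes of the two currents have zero cup product. By Theorem~\ref{psef} they are proportional, so both have square zero. In case (ii), $[D]^2$ is the Gysin image of the first Chern class of the normal bundle, hence zero. Step~2 above applies in both cases.
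\end{proof}

\subsection{The exceptional case}

\begin{example}\label{blowup}
Let $n\geq4$ and $k=n-2$. Write the points of $\Pj^n$ as $[x:y]$ with $x\in\C^2$ and $y\in\C^{k+1}$. Let $X\subset\Pj^n\times\Pj^k$ be the blow-up of the line $\{y=0\}$, with exceptional divisor $E$. Put
\begin{gather*}
\omega_1=\ddb\log(|x|^2+|y|^2),\qquad \omega_2=\ddb\log|y|^2,\\
\omega_3=\ddb\log\bigl(k|x|^2+(k+1)|y|^2\bigr).
\end{gather*}
We claim that $\omega=\omega_1+k\omega_2$ has $\Ric^\perp\geq0$.

Off $E$, the eigenvalues of $\omega_2$ relative to $\omega_1$ are $0$, twice, and $(|x|^2+|y|^2)/|y|^2$, with multiplicity $k$. Therefore
\[
\frac{\omega^n}{\omega_1^n}=\Bigl(\frac{k|x|^2+(k+1)|y|^2}{|y|^2}\Bigr)^{k},
\qquad
\Ric(\omega)=(k+3)\omega_1+k\omega_2-k\omega_3.
\]
The Fubini--Study form of a Hermitian norm takes the value $\min_\lambda\|\xi-\lambda z\|^2/\|z\|^2$ on the tangent vector $\xi$ at $[z]$. Comparing the two norms gives $k\omega_3\leq(k+1)\omega_1$. Since $k\geq2$, we obtain $\Ric(\omega)\geq2\omega_1+2\omega_2$.

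For a unit vector $v$, let $a_j$ be its squared length with respect to $\omega_j$, so that $a_1+ka_2=1$. The Gauss equation in $\Pj^n\times\Pj^k$ gives
\[
R(v,\bar v,v,\bar v)\leq2a_1^2+2ka_2^2\leq2a_1+2a_2\leq\Ric(v,\bar v).
\]
This proves the claim.

Let $h_1,h_2$ be the two hyperplane classes. Then $E=\Pj^1\times\Pj^k$ has class $h_1-h_2$, which is not nef, and
\[
\int_E(h_1-h_2)(h_1+kh_2)^k=k^k-k\cdot k^{k-1}=0.
\]
So $\cI([E],[E])=0$, and $E$ is as in Theorem~\ref{psef}(ii).

Since $X$ is a $\Pj^2$-bundle over $\Pj^k$, the classes $h_1^2,h_1h_2,h_2^2$ are linearly independent. Thus $X$ has no nonzero class of square zero in $H^2$, and it splits off no curve. For $n=4$ we have $h_2^3=0$. Hence the hypothesis $\alpha^2=0$ of Theorem~\ref{main} can be weakened neither to $\cI(\alpha,\alpha)=0$ for effective classes nor to $\alpha^3=0$ for nef classes.
\end{example}

\section{The Complete Noncompact Case}\label{sec4}

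In this section $X$ is complete and noncompact, with $\Ric^\perp\geq0$, and tangent vectors are real. For $v\neq0$ put $H_v=\{v,Jv\}^\perp$. If $|v|=1$ and $e_1,\dots,e_{2n-2}$ is an orthonormal basis of $H_v$, then by \cite{NZ}
\begin{equation}\label{real}
\sum_iR(e_i,v,v,e_i)=\Ric^\perp\Bigl(\frac{v-\sqrt{-1}Jv}{\sqrt2}\Bigr)\geq0.
\end{equation}
The proof combines the barrier method of \cite{EH}, the comparison estimates of \cite{NZ}, and Bony's maximum principle for degenerate operators \cite{Bony}.

\subsection{A maximum principle for Busemann functions}
Fix a ray $\gamma$ and let $b=\lim_{s\to\infty}(s-d(\cdot,\gamma(s)))$. This function is $1$-Lipschitz. Call a unit vector $v\in T_xX$ \emph{calibrated} if $b(\exp_xsv)=b(x)+s$ for all $s\geq0$. The calibrated vectors form a closed set. There is at least one at each point, namely the initial vector of a ray asymptotic to $\gamma$.

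\begin{lemma}\label{barrier}
For each compact set in $X$ there is a constant $C$ with the following property. If $x$ lies in this set, $v\in T_xX$ is calibrated, and $\eta>0$, then there is a smooth function $\psi\leq b$ near $x$ such that, at $x$,
\[
\psi=b,\qquad\nabla\psi=v,\qquad|\Hess\psi|\leq C,\qquad\tr_{H_v}\Hess\psi\geq-\eta.
\]
\end{lemma}

\begin{proof}
Let $\sigma(s)=\exp_x sv$. Fix $\delta>0$, small compared with the injectivity radius near the compact set, and put $x'=\sigma(\delta)$. For $t\geq2\delta$, the function $\psi_t=b(x)+t-d(\cdot,\sigma(t))$ is smooth near $x'$ and satisfies $\psi_t\leq b$. Moreover
\[
\psi_{2\delta}\leq\psi_t\leq b(x)+d(x,\cdot),
\]
with equality at $x'$. So $\Hess\psi_t(x')$ is bounded, uniformly in $x$, $v$, and $t$. The index form of the fields $(t-s)e_i(s)/(t-\delta)$, with $e_i$ parallel, gives by \eqref{real}
\[
\tr_{H_{\dot\sigma(\delta)}}\Hess\psi_t\geq-\frac{2n-2}{t-\delta}.
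\]
Let $\Pi$ be parallel transport from $x$ to $x'$, and set
\[
\psi(\exp_x\xi)=\psi_t(\exp_{x'}\Pi\xi)-d(\exp_x\xi,\exp_{x'}\Pi\xi).
\]
Then $\psi\leq b$, because $b$ is $1$-Lipschitz. At $x$ we have $\psi=b$ and $\nabla\psi=v$, and the Hessian is uniformly bounded. By the second variation formula and \eqref{real}, the Hessian of the distance term has nonpositive trace on $H_v$. It remains to take $t$ large.
\end{proof}

Say that a closed set $\Gamma\subset X$ is \emph{mean-pseudoconcave} at $x\in\Gamma$ if the following holds: whenever $\chi$ is smooth, $d\chi(x)\neq0$, and $\chi|_\Gamma$ has a local maximum at $x$, one has $\tr_{H_{\nabla\chi}}\Hess\chi\leq0$ at $x$.

A divisor $D$ has this property at every point, including singular points, by Levi's classical argument. Indeed, suppose that the trace is positive. Then the Levi form of $\chi$ is positive on some $\xi\in\ker\partial\chi$. Work in coordinates centered at $x$, and choose a vector $\xi'$ with $\partial\chi(\xi')=1$. For suitable $a\in\C$, the small disc $\zeta\mapsto\zeta\xi+a\zeta^2\xi'$ lies in $\{\chi>\chi(x)\}$ except at its center. So it meets $D$ only at $x$. Its translates by $s\xi'$, for small $s>0$, lie in $\{\chi>\chi(x)\}$ and miss $D$. This contradicts Hurwitz's theorem, applied to a local equation of $D$.

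\begin{lemma}\label{hopf}
Let $\Gamma$ be compact, and let $Z$ be the set where $b|_\Gamma$ attains its maximum. Suppose that $\Gamma$ is mean-pseudoconcave near $x_0\in Z$. Let $\varphi$ be smooth near $x_0$, with $\varphi(x_0)=0$ and $\varphi\leq0$ on $Z$. Then $d\varphi$ vanishes on $H_v$ for some calibrated $v\in T_{x_0}X$.
\end{lemma}

\begin{proof}
Suppose not. Subtracting $d(\cdot,x_0)^2$, we may assume $\varphi<0$ on $Z\setminus\{x_0\}$. The set of calibrated vectors is closed, so there are a small closed ball $B$ about $x_0$ and $c>0$ such that $\bigl|d\varphi|_{H_v}\bigr|\geq c$ for every calibrated $v$ over $B$.

Put $h=e^{\lambda\varphi}-1$, with $\lambda>0$ to be chosen. For small $\varepsilon>0$ we have $b+\varepsilon h<b(x_0)$ on $\Gamma\cap\partial B$. Hence the maximum of $b+\varepsilon h$ on $\Gamma\cap B$ is attained at a point $x$ in the interior of $B$. Take a calibrated $v\in T_xX$ and a function $\psi$ from Lemma~\ref{barrier}. The restriction of $\chi=\psi+\varepsilon h$ to $\Gamma$ has a local maximum at $x$.

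Let $\varepsilon$ be so small that $\varepsilon|\nabla h|\leq\frac12$ and $\varepsilon|\Hess h|\leq1$ on $B$. Then $\nabla\chi(x)\neq0$, the Hessian of $\chi$ at $x$ is uniformly bounded, and $H_{\nabla\chi}$ is within distance $O(\varepsilon|\nabla h|)$ of $H_v$. Therefore, at $x$,
\[
0\geq\tr_{H_{\nabla\chi}}\Hess\chi\geq-\eta+\varepsilon\lambda e^{\lambda\varphi}(\lambda c^2-C'),
\]
where $C'$ is independent of $\lambda,\varepsilon,\eta$. Choosing first $\lambda>C'/c^2$, then $\varepsilon$, and then $\eta$ gives a contradiction.
\end{proof}

\subsection{Geometry of compact divisors}
For a compact prime divisor $D$, let $r=d(\cdot,D)$, and let $K$ be the set of calibrated vectors based on $D$.

\begin{proposition}\label{geometry}
Let $D$ be a compact prime divisor.
\begin{enumerate}
\item The function $b$ is constant on $D$. The divisor is smooth and totally geodesic, and $T_pD=H_v$ for every $v\in K$ based at $p$.
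\item For $v\in K$ and $\sigma(s)=\exp sv$, the function $r$ is smooth near $\sigma((0,\infty))$. Along $\sigma$ we have $\nabla_\xi\nabla r=0$ and $R(\xi,\dot\sigma)\dot\sigma=0$ for all $\xi\in H_{\dot\sigma}$.
\item The set $K$ is invariant under parallel transport in the normal bundle of $D$.
\end{enumerate}
In particular, distinct compact prime divisors are disjoint.
\end{proposition}

\begin{proof}
\textbf{Step 1: $b$ is constant on $D$.}
Let $Z$ be the maximum set of $b|_D$. Let $p\in Z$, and let $v\in T_pX$ be calibrated. By Lemma~\ref{barrier}, $\langle v,\cdot\rangle\leq0$ on the tangent cone of $D$ at $p$. This is a complex cone of dimension $n-1$, so it equals $H_v$. In particular $H_v$ does not depend on $v$.

Choose coordinates $(z,w)\in\C^{n-1}\times\C$ centered at $p$, with $H_v=\ker dw$. On a small product neighborhood $P=\Delta'\times\Delta$, the projection $z\colon D\cap P\to\Delta'$ is proper and finite. We may also assume that $dz$ is injective on $H_{v'}$ for every calibrated $v'$ over $P$.

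The set $z(Z\cap P)$ is nonempty and closed in $\Delta'$. If it is not all of $\Delta'$, it is touched by a ball $\{|z-a|<s\}\Subset\Delta'$ contained in its complement. Then $\varphi=s^2-|z-a|^2$ contradicts Lemma~\ref{hopf}. Hence $z(Z\cap P)=\Delta'$, and so $Z$ meets $D_\reg$. At a regular point $D$ is a graph, and the same argument shows that $Z\cap D_\reg$ is open in $D_\reg$. Since $D_\reg$ is connected and dense, $Z=D$.

Add a constant so that $b=0$ on $D$. Then $b\leq r$, and $r(\exp sv)=s$ for $v\in K$ and $s\geq0$.

\medskip
\noindent\textbf{Step 2: The Riccati equation.}
Let $v\in K$ be based at a regular point. The geodesic $\sigma$ realizes the distance to $D$ for all time, so $r$ is smooth near $\sigma((0,\infty))$. Put $S=\nabla\nabla r$, so that $S'+S^2+R(\cdot,\dot\sigma)\dot\sigma=0$. For a parallel orthonormal frame $e_i$ of $H_{\dot\sigma}$, the function $\ell=\sum_i\langle Se_i,e_i\rangle$ satisfies
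\begin{equation}\label{riccati}
\ell'\leq-\sum_i|Se_i|^2\leq-\frac{\ell^2}{2n-2}.
\end{equation}
As $s\to0$, the form $S|_{H_{\dot\sigma}}$ tends to $-\langle\II,v\rangle$. This limit is traceless, because $D_\reg$ is minimal. Thus $\ell\leq0$. A negative value of $\ell$ would force blow-up in finite time, so $\ell\equiv0$ and $Se_i\equiv0$. It follows that $R(e_i,\dot\sigma)\dot\sigma=0$ and $\langle\II,v\rangle=0$. Since $\II$ is complex bilinear, $\II=0$.

Every point of $D$ carries a calibrated vector, so $D_\reg$ is totally geodesic. By Lemma~\ref{branches} and Step~1, all branches of $D$ at a point are smooth, totally geodesic, and tangent to the same hyperplane. Hence they coincide. This proves (i) and (ii). In the same way, two compact prime divisors through a common point are tangent there, and so they coincide.

\medskip
\noindent\textbf{Step 3: Propagation along $D$.}
Let $\Gamma=\{r\leq1\}$. The maximum of $b|_\Gamma$ is $1$, and we claim that the maximum set is $Z=\exp(K)$. Indeed, let $x\in\Gamma$ with $b(x)=1$. Follow a shortest geodesic from $D$ to $x$, and then a calibrated ray from $x$. The function $b$ grows at unit rate along this curve, so it is a geodesic with initial vector in $K$.

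Fix $v\in K$ and put $x_0=\exp v$. Near $x_0$ the function $r$ is smooth, and \eqref{riccati}, applied along shortest geodesics from $D$, gives $\tr_{H_{\nabla r}}\Hess r\leq0$. Hence $\Gamma$ is mean-pseudoconcave near $x_0$. Since $b\leq r$ with equality at $x_0$, the only calibrated vector at $x_0$ is $\nabla r$.

Let $\mathbb S$ be the unit normal bundle of $D$. The map $(s,u)\mapsto\exp su$ from $\R\times\mathbb S$ is a local diffeomorphism at $(1,v)$. Points of $Z$ near $x_0$ correspond to points of $K$ near $v$, because the shortest geodesic from $D$ to $x_0$ is unique. By (i) and (ii), the Jacobi fields along $\sigma$ given by horizontal vectors of $T_v\mathbb S$ are parallel. So the horizontal space at $v$ is mapped onto $H_{\nabla r}$.

Let $\varphi_0$ be smooth near $v$ in $\mathbb S$, with $\varphi_0(v)=0$ and $\varphi_0\leq0$ on $K$. Lemma~\ref{hopf}, applied to $\varphi(\exp su)=\varphi_0(u)$, shows that $d\varphi_0$ vanishes on the horizontal space at $v$.

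Bony's theorem \cite[Th\'eor\`eme~2.1]{Bony} states that a closed set is invariant under a Lipschitz vector field, provided that whenever a coordinate ball in the complement touches the set, the field is tangent to the boundary of the ball at the point of contact. We have just verified this condition for $K$ and all horizontal vector fields. This proves (iii).
\end{proof}

\subsection{Proof of the noncompact splitting theorem}

\begin{proof}[Proof of Theorem~\ref{noncompact}]
A parallel distribution is determined by its value at one point, so only existence needs proof. We distinguish two cases according to the holonomy groups, in $U(1)$, of the normal bundles of the compact prime divisors.

\medskip
\noindent\textbf{Step 1: Some divisor $D$ has infinite normal holonomy.}
The set $K$ is closed, nonempty, and invariant under a dense subgroup of $U(1)$. So it is the whole unit normal bundle. Every point of $X\setminus D$ then lies on a calibrated ray from $D$. Thus $r$ is smooth on $X\setminus D$, and $\nabla_\xi\nabla r=0$ for $\xi\in H_{\nabla r}$.

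By the symmetry of the Hessian, $\nabla_\xi\nabla r\perp H_{\nabla r}$ for every $\xi$. Hence $H_{\nabla r}$ is parallel on $X\setminus D$. As in \cite[Lemma~2.3]{Wang}, the orthogonal projection onto it is holomorphic and bounded, so it extends across $D$ as a parallel projection. The extended distribution is tangent to $D$, as one sees along normal geodesics. It is tangent to every other compact prime divisor by Proposition~\ref{geometry}(i). This finishes the proof in this case.

From now on, assume that all these holonomy groups are finite.

\medskip
\noindent\textbf{Step 2: A local fibration.}
Let $D$ be a compact prime divisor. On the finite cover $\widehat D\to D$ that trivializes the normal holonomy, Proposition~\ref{geometry}(iii) provides a parallel unit normal field $v$ with values in $K$. Put $\Phi_s(y)=\exp sv(y)$. By Proposition~\ref{geometry}(ii), $d\Phi_s$ is parallel transport along normal geodesics. So $\Phi_s$ is a holomorphic immersion.

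Let $\widehat W$ be the corresponding cover of a tubular neighborhood of $D$. The hypersurface $\widehat D\subset\widehat W$ has trivial normal bundle. For small $s>0$, the lifts of the $\Phi_s$ give distinct compact complex hypersurfaces that converge smoothly to $\widehat D$.

The compact complex submanifolds near $\widehat D$ form a family parametrized by an analytic subset of a neighborhood of $0$ in $H^0(\widehat D,N_{\widehat D})=\C$ \cite{Do,Na}. The origin is not isolated in this subset, so the subset contains a disc about $0$. The infinitesimal displacement at $0$ is a nowhere vanishing section. Hence a neighborhood of $\widehat D$ is fibered by a proper holomorphic submersion $q$ onto a disc.

We now use the Bochner formula from \cite[Lemma~2.3]{Wang}. On each fiber of $q$, with a unitary tangent frame $e_j$ and a unit normal $\nu$,
\[
\sum_j\partial\bar\partial|dq|^2(e_j,\bar e_j)=\sum_j|\nabla_{e_j}dq|^2+|dq|^2\Ric^\perp(\nu).
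\]
The fibers are compact, so $\nabla_{e_j}dq=0$. Since $\nabla^{1,0}dq$ is symmetric and $\nabla^{0,1}dq=0$, the distribution $\ker dq$ is parallel.

The fibers of $q$ project to compact prime divisors in $X$. Therefore the union $\Omega$ of all compact prime divisors is open. These divisors are pairwise disjoint, and their tangent spaces form a parallel distribution $\cV$ on $\Omega$.

\medskip
\noindent\textbf{Step 3: $\Omega=X$.}
Fix $D$. Let $u$ be any parallel unit normal field on $\widehat D$, and put $\Psi_s(y)=\exp su(y)$. Suppose there is a first time $s_0>0$ at which $\Psi_{s_0}(\widehat D)\not\subset\Omega$. For $s<s_0$, the normal geodesics run in $\Omega$ orthogonally to $\cV$. By the local product structure, $d\Psi_s$ is parallel transport along them. By continuity this remains true at $s_0$.

So $\Psi_{s_0}$ is a holomorphic immersion of the compact manifold $\widehat D$. Its image is a compact prime divisor and hence lies in $\Omega$, a contradiction. Every point of $X$ lies on a geodesic normal to $D$, so $\Omega=X$.
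\end{proof}

\section{Further Applications}\label{sec5}

\begin{proof}[Proof of Corollary~\ref{foliation}]
Let $L$ be the normal bundle of the foliation, which is defined by a nowhere vanishing section $\eta$ of $\Omega_X^1\otimes L$. Bott's vanishing theorem \cite{Bott} gives $c_1(L)^2=0$ in $H^4(X,\R)$.

Since $X$ is simply connected, a line bundle on $X$ is determined by its real first Chern class. As $X$ has no holomorphic $1$-forms, $c_1(L)\neq0$. By Theorem~\ref{main}, $X$ is an isometric product $\Pj^1\times N$, and $L$ is pulled back from $\Pj^1$. The manifold $N$ is rationally connected, so $\eta$ restricts to zero on every slice $\{z\}\times N$. These slices are therefore the leaves.
\end{proof}

\end{document}
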